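\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}{Assumption}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\indic}{\mathbf{1}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\mean}{\langle}{\rangle}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{Stable genealogies of branching diffusions and semipushed fronts:
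A short proof by $L^1$ contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Foutel-Rodier, Schertzer and Tourniaire gave a moment criterion under
    which the genealogy of a critical branching diffusion converges to an
    $\alpha$-stable genealogy, $\alpha \in (1,2)$. They deduced this
    convergence for a branching Brownian motion that models a semipushed
    front. We give short proofs of the criterion and of the convergence
    for semipushed fronts.

    The nonlinear semigroup of the process is a contraction in a weighted
    $L^1$ space. As a result, the limit of a single Laplace transform
    determines the limit of the whole marked genealogy. For the branching
    Brownian motion, we compute this limit from an explicit approximate
    solution: the FKPP travelling wave composed with the harmonic function.
    This computation needs no cutoff, no moment beyond the first and no
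    spectral estimate. It also identifies the limiting constant and gives
    the asymptotics of the survival probability that these authors
    conjectured.
\end{abstract}

\section{Introduction}

\subsection{Context}

\paragraph{Stable genealogies in spatial models.}
Let $\alpha \in (1,2)$ and $\gamma = 1/(\alpha-1)$. A critical
Galton--Watson process whose offspring tail decays like $z^{-\alpha}$
survives until time $N$ with probability of order $N^{-\gamma}$. On that
event it has about $N^\gamma$ particles, and its genealogy converges to a
tree with multiple mergers \cite{Zol,Yak}. Binary branching can produce the
same limit when particles move in space. This was predicted for semipushed
fronts in \cite{BHK}, and Tourniaire \cite{Tou} proved it for the size of a
branching Brownian motion (BBM) that models such fronts.

The genealogy was obtained by Foutel-Rodier, Schertzer and Tourniaire
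\cite{FST} in two stages. Their Theorem~1 shows that a branching diffusion
has a stable limiting genealogy if, after a spatial cutoff, the moments of
its genealogical tree converge. Their Theorem~2 obtains the stable limit for
the BBM by checking this condition. The proofs involve recursions over planar
trees, moment and perturbation results for the genealogies of general
continuous-state branching processes (CSBPs), heat kernel and Green's
function estimates on a growing interval, and a second BBM seen from the
cutoff.

\paragraph{A shorter route.}
We derive both results from one criterion on Laplace transforms
(Proposition~\ref{prop:criterion}). Theorem~\ref{thm:moments} below is
\cite[Theorem~1]{FST} under weaker hypotheses. Theorem~\ref{thm:BBM} is the
convergence result for the BBM with a stronger conclusion: the constant is
explicit, and one may condition on survival itself. The convergence of the
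truncated moments of the BBM, which is the form in which
\cite[Theorem~2]{FST} is stated, is the step that our argument removes. We
neither use it nor reprove it.

\subsection{Critical branching diffusions}

\subsubsection{Criticality}

We work in the setting of \cite{FST} and drop the subscript $\infty$ used
there. Particles move in a domain $\Omega \subseteq \R^d$ according to a
diffusion whose generator $\Lc$ is uniformly elliptic with $C^2$
coefficients. They are killed on $\partial\Omega$ and split in two at rate
$r(\cdot) \ge 0$. Under $\P_x$ there is one initial particle, at $x$. Let
$\Nc_t$ be the population at time $t$, $Z_t$ its size, and $X_v(t)$ the
position of $v \in \Nc_t$.

\begin{hyp}[Product $L^1$ criticality] \label{hyp:crit}
    The operator $\Lc + r$ is critical in the sense of
    \cite[Section~4.3]{Pin}. The positive $C^2$ harmonic functions $h$ of
    $\Lc+r$ and $\tilde h$ of its adjoint can be normalised by
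    $\int_\Omega \tilde h = \int_\Omega h \tilde h = 1$.
\end{hyp}

This assumption and this normalisation are in force throughout. We write
\[
    \mean{f} = \int_\Omega f(x) \tilde h(x) \,\diff x, \qquad
    \norm{f} = \mean{\abs{f}}, \qquad L^1 = L^1(\tilde h(x)\,\diff x).
\]
The letter $K$ denotes finite constants that may change from line to line.

\subsubsection{The two semigroups}

For measurable $f$, with values in $[0,1]$ in the second formula, set
\[
    P_t f(x) = \E_x\Big[ \sum_{v \in \Nc_t} f(X_v(t)) \Big], \qquad
    V_t f(x) = \E_x\Big[ 1 - \prod_{v \in \Nc_t} \big(1 - f(X_v(t))\big) \Big].
\]
Both are order-preserving semigroups, by the branching property. We use three
classical facts about the first one:
\begin{gather}
    P_t h = h \quad\text{and}\quad \mean{P_t f} = \mean{f},
    \qquad f \in L^1, \label{eq:invariance} \\
    \lim_{t \to \infty} \norm{P_t f - \mean{f} h} = 0,
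    \qquad f \in L^1, \label{eq:ergodic} \\
    P_1 f(x) \le K_x \mean{f}, \qquad f \ge 0,\ x \in \Omega.
    \label{eq:harnack}
\end{gather}
Equation \eqref{eq:invariance} is \cite[Theorem~4.8.6]{Pin}. By
\cite[Theorem~4.9.9]{Pin}, $P_t f \to \mean{f} h$ pointwise when $f$ is
bounded with compact support. Scheff\'e's lemma and the density of such
functions then give \eqref{eq:ergodic}. For \eqref{eq:harnack}, note that
$r = -\Lc h/h$ is locally bounded and take a closed ball $B \subset \Omega$
centred at $x$. The parabolic Harnack inequality \cite{AS} states that
$w(1,x) \le K \inf_B w(2,\cdot)$ for every non-negative solution of
$\partial_t w = (\Lc+r)w$ on $(0,\infty)\times\Omega$. Apply it to $P_t f$
with $0 \le f \in C_c(\Omega)$ and integrate over $B$ against $\tilde h$. This
gives \eqref{eq:harnack} for such $f$, and hence for all $f \ge 0$.

For numbers in $[0,1]$ we have $\abs{\prod_v p_v - \prod_v q_v} \le \sum_v
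\abs{p_v - q_v}$. Therefore
\begin{equation} \label{eq:contraction}
    \abs{V_t f - V_t g} \le P_t \abs{f-g}, \qquad\text{and so}\qquad
    \norm{V_t f - V_t g} \le \norm{f-g}.
\end{equation}
This contraction is our main tool. Taking $g=0$ gives $V_t f \le P_t f$.

\section{Main results and heuristics}

Section~\ref{sec:structures} defines the genealogies and the convergence to
be proved. Section~\ref{sec:criteria} states the two general criteria.
Section~\ref{sec:BBM} states the result for the BBM, and
Section~\ref{sec:heuristics} explains the idea of its proof.

\subsection{Genealogical structures} \label{sec:structures}

A marked metric measure space (mmm-space) $\X = (U,d,\nu)$ consists of a
complete separable metric space $(U,d)$ and a finite measure $\nu$ on
$U \times \Omega$. Its mass is $\abs{\X} = \nu(U \times \Omega)$, and we write
$\nu(f) = \int f(x)\,\nu(\diff v,\diff x)$. The marked Gromov-weak topology is
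generated by the maps
$\X \mapsto \int F\big((d(v_i,v_j))_{i,j},(x_i)_i\big)\,\diff\nu^{\otimes k}$,
where $k \ge 1$ and $F$ is bounded and continuous \cite{DGP}.

\subsubsection{The stable genealogy}

Fix $C > 0$. The Laplace exponent of the CSBP with branching mechanism
$\psi(\theta) = C\theta^\alpha$ solves $\partial_t u = -Cu^\alpha$ with
$u_0(\theta) = \theta$. Thus
\[
    u_t(\theta) = \big(\theta^{1-\alpha} + (\alpha-1)Ct\big)^{-\gamma}, \qquad
    \bar u_t \coloneqq \lim_{\theta\to\infty} u_t(\theta)
    = \big((\alpha-1)Ct\big)^{-\gamma}.
\]
Its reduced tree with horizon $t$ is described in \cite{Yak} and
\cite[Section~2.7]{DLG}. Call $\tau = t-s$ the \emph{depth} at time $s$. The
tree starts from one lineage at depth $t$. A lineage at depth $\tau$ splits at
rate $1/\tau$ into a number of lineages with generating function
\[
    \mathsf{p}(y) = \gamma\big((1-y)^\alpha - 1 + \alpha y\big).
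\]
Let $R_{\tau,t}$ be the number of lineages at depth $\tau$. Since
$\mathsf{p}'(1) = 1+\gamma$, the process $R_{\tau,t}/\bar u_\tau$ is a
non-negative martingale as $\tau$ decreases to $0$.

Let $\mathcal{U}_t$ be the set of rays of this tree, and let $d_t$ be the
depth at which two rays separate. This is a compact ultrametric space. To the
ball formed by the rays through a given lineage, assign the mass
\[
    \lim_{\tau \downarrow 0}\ \frac{1}{\bar u_\tau}\,
    \#\{\text{descendants of that lineage at depth } \tau\}.
\]
These masses are additive, so they define a measure $\vartheta_t$. The triple
$(\mathcal{U}_t,d_t,\vartheta_t)$ is the $\psi$-mm space of
\cite[Definition~3.1]{FST}. (It is built there as the limit, as
$\tau\downarrow0$, of the set of lineages at depth $\tau$ with the same
masses. Passing from rays to these lineages changes distances by at most
$\tau$.)

\subsubsection{The genealogy of a branching diffusion}

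For $v,v' \in \Nc_{tN}$, let $d^N(v,v')$ be the time elapsed since their
lineages separated, divided by $N$. The rescaled genealogy is
\[
    \X^N_t = \Big(\Nc_{tN},\ d^N,\
    N^{-\gamma} \sum_{v \in \Nc_{tN}} \delta_{(v,X_v(tN))}\Big),
    \qquad \abs{\X^N_t} = N^{-\gamma} Z_{tN}.
\]
The following property is the conclusion of \cite[Theorem~1]{FST}.

\begin{definition} \label{def:stable}
    The branching diffusion \emph{has an $\alpha$-stable genealogy with
    constant $C$} if, for all $x \in \Omega$ and $t>0$, there is a sequence
    $0 \le \eta_N \to 0$ such that, as $N \to \infty$:
    \begin{enumerate}
        \item[(1)] $\P_x(\abs{\X^N_t} > \eta_N) \sim
            h(x) \big((\alpha-1)CtN\big)^{-\gamma}$;
        \item[(2)] under $\P_x(\,\cdot \mid \abs{\X^N_t} > \eta_N)$, the space
            $\X^N_t$ converges in distribution to
            $(\mathcal{U}_t,d_t,\vartheta_t \otimes \tilde h)$ in the marked
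            Gromov-weak topology.
    \end{enumerate}
\end{definition}

\subsection{Two convergence criteria} \label{sec:criteria}

\subsubsection{A criterion on Laplace transforms}

We write $f_N \leadsto f$ when $f_N \colon \Omega \to [0,1]$, $f \in L^1$ and
$\norm{N^\gamma f_N - f} \to 0$.

\begin{proposition} \label{prop:criterion}
    Let $\alpha \in (1,2)$ and $C>0$. Suppose that for every $\theta>0$ there
    is one sequence $g_N \leadsto g$, with $\mean{g} = \theta$, such that
    \begin{equation} \label{eq:criterion}
        \forall t>0, \qquad V_{tN}\, g_N \leadsto u_t(\theta)\, h.
    \end{equation}
    Then the branching diffusion has an $\alpha$-stable genealogy with constant
    $C$. Moreover, point~\textup{(2)} of Definition~\ref{def:stable} holds for
    every sequence $0 \le \eta_N \to 0$ that satisfies point~\textup{(1)}.
\end{proposition}

\subsubsection{A criterion on moments}

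Let $\Lambda$ be a measure on $(0,\infty)$ such that
$\int (z \wedge z^2)\,\Lambda(\diff z) < \infty$ and
$\int_1^\infty e^{\eta z}\,\Lambda(\diff z) < \infty$ for some $\eta>0$. For
$A \ge 1$, let $a_A \in \R$ and $b_A \ge 0$, and set
\[
    \psi_A(\theta) = a_A\theta + \frac{b_A}{2}\theta^2 + A^{-\alpha} J(A\theta),
    \qquad
    J(\theta) = \int \big(e^{-\theta z} - 1 + \theta z\big)\,\Lambda(\diff z).
\]
Let $u^A_t(\theta)$ solve $\partial_t u = -\psi_A(u)$ with $u_0 = \theta$. Like
$\psi_A$, it is analytic in $\theta$ on a neighbourhood of $[0,\infty)$. We
write its Taylor series at $0$ as
\begin{equation} \label{eq:taylor}
    u^A_t(\theta) = \sum_{k \ge 1} (-1)^{k-1} M^A_k(t)\, \theta^k.
\end{equation}
Finally, let $\Nc^A_{tN}$ be the set of particles in $\Nc_{tN}$ whose ancestors
all stayed in $\{h < AN^\gamma\}$.

\begin{theorem} \label{thm:moments}
    Let $\alpha \in (1,2)$. Suppose that $a_A, b_A \to 0$ as $A \to \infty$ and
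    that the $\psi_A$ are not all linear. Suppose also that there is a
    non-negative $f \in C_c(\Omega)$ with $\mean{f}=1$ such that, for all
    $A \ge 1$, $k \ge 1$, $t>0$ and $x \in \Omega$,
    \begin{equation} \label{eq:moments}
        \lim_{N\to\infty} N^{-\gamma(k-1)}\,
        \E_x\Big[ \sum_{I \subseteq \Nc^A_{tN},\ \#I = k}\
        \prod_{v \in I} f(X_v(tN)) \Big] = h(x)\, M^A_k(t).
    \end{equation}
    Then the branching diffusion has an $\alpha$-stable genealogy with some
    constant $C>0$.
\end{theorem}

\begin{rem}
    This contains \cite[Theorem~1]{FST}. Inserting \eqref{eq:taylor} in the
    differential equation gives $M^A_1(t) = e^{-a_A t}$ and, for $k \ge 2$,
    \[
        M^A_k(t) = \sum_{p=2}^k \frac{(-1)^p \psi_A^{(p)}(0)}{p!}
        \sum_{k_1+\dots+k_p=k} \int_0^t e^{-a_A(t-s)}
        \prod_{i=1}^p M^A_{k_i}(s)\,\diff s.
    \]
    This is the recursion of \cite[Definition~2.2]{FST} summed over
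    compositions. So $M^A_k(t)$ is the total mass of the planar moment
    $\hat{\mathcal M}^{k,t}_A$ defined there.

    In \cite{FST}, each $k$-subset $I$ of $\Nc^A_{tN}$ has weight
    $N^{-\gamma(k-1)} h_{N,A}(x)^{-1}\prod_{v\in I} h_{N,A}(X_v(tN))$, where
    $h_{N,A} \to h$ locally uniformly by hypothesis. The mean weighted measure
    of the marked trees spanned by these subsets is assumed to converge weakly
    to $\hat{\mathcal M}^{k,t}_A \otimes (h\tilde h)^{\otimes k}$. Testing it
    against $\prod_i (f/h_{N,A})(x_i)$, which converges uniformly to
    $\prod_i (f/h)(x_i)$, gives \eqref{eq:moments}. Lastly, the $\psi_A$-mm
    space in their statement is defined only under Grey's condition
    $\int^\infty \diff\theta/\psi_A(\theta) < \infty$, which rules out linear
    $\psi_A$. Their other hypotheses are not needed here.
\end{rem}

\subsection{The semipushed branching Brownian motion} \label{sec:BBM}

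\subsubsection{Model and result}

Now let $\Omega = (0,\infty)$, $\Lc = \frac12\partial_{xx} - \mu\partial_x$ and
$r = \frac12(1+W)$, where $W \ge 0$ is $C^1$ and supported in $[0,1]$. Assume
that the generalised principal eigenvalue of $\frac12\partial_{xx} + \frac12 W$
is positive, and write it as $\beta^2/2$ with $\beta>0$. Its positive
eigenfunction satisfies
\[
    v_\infty'' + W v_\infty = \beta^2 v_\infty, \qquad
    v_\infty(0) = 0 < v_\infty'(0), \qquad
    v_\infty(x) = e^{-\beta(x-1)} \quad (x \ge 1).
\]
The critical drift is $\mu = \sqrt{1+\beta^2}$. For this drift
Assumption~\ref{hyp:crit} holds, with $h \propto e^{\mu x} v_\infty$ and
$\tilde h \propto e^{-\mu x} v_\infty$. The BBM is called \emph{semipushed} if
\begin{equation} \label{eq:Hsp} \tag{$H_{sp}$}
    \alpha \coloneqq \frac{\mu+\beta}{\mu-\beta} \in (1,2).
\end{equation}

We need one classical fact about the FKPP equation; see \cite{Har,Kyp} for
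proofs. Since $\mu>1$, there is an increasing travelling wave
$\omega \colon \R \to (0,1)$ such that
\begin{equation} \label{eq:wave}
    \tfrac12 \omega'' - \mu\omega' + \tfrac12\omega(1-\omega) = 0, \qquad
    \omega(x) \sim e^{(\mu-\beta)x} \quad\text{as } x \to -\infty.
\end{equation}

\begin{theorem} \label{thm:BBM}
    Under \eqref{eq:Hsp}, the BBM has an $\alpha$-stable genealogy with constant
    \begin{equation} \label{eq:C}
        C = \frac12\, \tilde h(1)\, h(1)^\alpha
        \int_\R \omega(x)^2 e^{-(\mu+\beta)x}\,\diff x \in (0,\infty).
    \end{equation}
    Moreover, one can take $\eta_N = 0$. In particular,
    $\P_x(Z_t>0) \sim h(x)\big((\alpha-1)Ct\big)^{-\gamma}$ as $t \to \infty$.
\end{theorem}

The last assertion proves, for the BBM, the conjecture stated after Theorem~1
in \cite{FST}.

\subsubsection{Related literature}

Apart from \cite{FST}, the closest work is \cite{Tou}, which treats the
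population size when $W$ is a step function. It follows \cite{BBS,MS}: a second
barrier is added, the killed process is controlled by two moments, and the limit
is identified through its Laplace transform. The exponent $\alpha$ enters there
through the tail of an additive martingale limit, whose Laplace transform is
given by the wave $\omega$. The ratio of the two decay rates $\mu\pm\beta$ had
appeared earlier in Maillard's study of the number of particles absorbed at a
barrier \cite{Mai}, and Lemma~\ref{lem:wave} is an elementary form of this known
phenomenon. The fully pushed case $\alpha>2$ is treated by moments in \cite{ST}.
For spatial models in which the infinite variance comes from the reproduction
law, see \cite{AH,RSS,CKM}.

Several of our tools are borrowed. Reduced trees are classically studied by
composing generating functions \cite{FS,Yak}. Laplace functionals of sums over
the balls of an ultrametric space are developed in \cite{GGR}. The choice of
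$\eta_N$ by a diagonal argument is from \cite{Fou}. The averaging in
Proposition~\ref{prop:flow} is in the spirit of Kurtz's theorem on perturbed
semigroups \cite{Kur}. Integrating the survival probability against $\tilde h$
is the usual first step towards a Kolmogorov estimate \cite{AH,Pow}. In the
proof of Theorem~\ref{thm:moments}, the use of Doob's inequality and the scaling
identity for $\psi$ come from \cite[Section~5.3]{FST}. Our contribution is to
combine the contraction \eqref{eq:contraction} with the approximate solution
described next.

\subsection{Heuristics for the BBM} \label{sec:heuristics}

By McKean's representation \cite{McK}, $w = V_t f$ solves
\begin{equation} \label{eq:FKPP}
    \partial_t w = (\Lc + r) w - r w^2, \qquad\text{or in integrated form}\qquad
    V_t f = P_t f - \int_0^t P_{t-s}\big[r (V_s f)^2\big]\,\diff s.
\end{equation}
A small solution should relax to a multiple $\eps h$ of the harmonic function.
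But $h$ is unbounded and $w \le 1$, so the profile must level off where
$\eps h$ is of order one. The coefficients are constant there, and the profile
should be a translate of $\omega$. Both regions are covered by the single
function $\Phi(\eps h)$, where $\Phi(e^{(\mu-\beta)x}) = \omega(x)$.

This function solves the stationary equation exactly on $[1,\infty)$. On $(0,1)$
it leaves a residual of order $\eps^\alpha$, because $z - \Phi(z)$ is of order
$z^\alpha$ near $0$. By \eqref{eq:ergodic}, the residual acts in the long run
like $-C\eps^\alpha h$, and this suggests $\dot\eps = -C\eps^\alpha$. Since a
contraction never amplifies errors, it is enough to check this over a time
interval of fixed length. For that reason no rate of convergence is needed in
\eqref{eq:ergodic}.

\section{The branching structure of the stable genealogy}

Let $\M_t$ be $\bar u_t$ times the law of
$(\mathcal{U}_t,d_t,\vartheta_t\otimes\tilde h)$. The closed balls of radius
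$\tau>0$ partition an ultrametric mmm-space $\X$, and each of them is again an
mmm-space. For a functional $G \ge 0$, define
\[
    \Sigma_\tau G(\X) = \sum_{\mathcal B} G(\mathcal B),
\]
where $\mathcal B$ runs over these balls. The next lemma is all we need to know
about the limit.

\begin{lemma} \label{lem:limit}
    For $0<\tau<t$, $\theta \ge 0$ and measurable $G \ge 0$,
    \begin{equation} \label{eq:limit}
        \M_t\big[1 - e^{-\theta\abs{\X}}\big] = u_t(\theta), \qquad
        \M_t\big[1 - e^{-\Sigma_\tau G}\big]
        = u_{t-\tau}\big(\M_\tau[1-e^{-G}]\big).
    \end{equation}
    In particular, $\M_t(\abs{\X}=0) = 0$.
\end{lemma}

\begin{proof}
    Fix $\tau$ and $q \in [0,1]$. For $t \ge \tau$, let
    $y(t) = 1 - \E[(1-q)^{R_{\tau,t}}]$. The backward equation reads
    \[
        y' = -\frac{\mathsf{p}(1-y) - (1-y)}{t} = \frac{\gamma}{t}(y - y^\alpha),
        \qquad y(\tau) = q.
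    \]
    Since $\gamma/t = C\bar u_t^{\alpha-1} = -\bar u_t'/\bar u_t$, we get
    $(\bar u y)' = -C(\bar u y)^\alpha$. Hence
    \[
        \bar u_t\, \E\big[1-(1-q)^{R_{\tau,t}}\big] = u_{t-\tau}(q\bar u_\tau).
    \]
    Taking $q = 1-e^{-\theta/\bar u_\tau}$ and letting $\tau\downarrow0$ gives
    the first identity. Letting $\theta\to\infty$ in it gives the last claim.
    Given $R_{\tau,t}$, the $R_{\tau,t}$ balls of radius $\tau$ are independent
    with law $\M_\tau/\bar u_\tau$. Taking $q = \M_\tau[1-e^{-G}]/\bar u_\tau$
    therefore gives the second identity.
\end{proof}

\section{Proof of Proposition~\ref{prop:criterion}}

The proof has three steps.
\begin{enumerate}
    \item[(A)] The contraction extends \eqref{eq:criterion} to all initial data.
    \item[(B)] By iteration, we obtain the limit of every functional built from
        products and sums over balls.
    \item[(C)] These functionals include the distribution function of the
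        genealogy of a sample.
\end{enumerate}

\subsection{Step (A)}

\begin{lemma} \label{lem:linear}
    If $f_N \leadsto f$, then $V_s f_N \leadsto P_s f$ for every fixed $s \ge 0$,
    and $N^\gamma V_1 f_N(x) \to P_1 f(x)$ for every $x \in \Omega$.
\end{lemma}

\begin{proof}
    We also have $1-e^{-f/N^\gamma} \leadsto f$. By \eqref{eq:contraction} and
    \eqref{eq:harnack}, we may thus assume that $f_N = 1-e^{-f/N^\gamma}$. Put
    $Y = \sum_{v\in\Nc_s} f(X_v(s))$. Then
    $N^\gamma V_s f_N(x) = \E_x[N^\gamma(1-e^{-Y/N^\gamma})]$ increases to
    $\E_x[Y] = P_s f(x)$, and both claims follow by monotone convergence.
\end{proof}

For the rest of this section, assume the hypothesis of
Proposition~\ref{prop:criterion}.

\begin{lemma} \label{lem:alldata}
    If $f_N \leadsto f$ and $t>0$, then
    $N^\gamma V_{tN} f_N \to u_t(\mean{f})\,h$ in $L^1$ and pointwise.
\end{lemma}

\begin{proof}
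    Let $\theta = \mean{f}$. Take $g_N \leadsto g$ as in \eqref{eq:criterion},
    or $g_N = 0$ if $\theta=0$. For $j \in \{0,1\}$ and $s \ge 1$, the contraction
    property of $V_{tN-s}$ and Lemma~\ref{lem:linear} give
    \[
        \limsup_{N\to\infty} N^\gamma \norm{V_{tN-j} f_N - V_{tN} g_N}
        \le \lim_{N\to\infty} N^\gamma \norm{V_{s-j} f_N - V_s g_N}
        = \norm{P_{s-j} f - P_s g}.
    \]
    By \eqref{eq:ergodic}, the right-hand side tends to $0$ as $s\to\infty$. Thus
    $V_{tN-j} f_N \leadsto u_t(\theta) h$. The case $j=0$ is the convergence in
    $L^1$. The case $j=1$ gives the pointwise convergence, by
    Lemma~\ref{lem:linear} and $P_1 h = h$.
\end{proof}

\subsection{Step (B)}

Define finite measures on mmm-spaces by
\[
    Q^N_{x,t}(\diff\X) = \frac{N^\gamma}{h(x)} \big(1-e^{-\abs{\X}}\big)\,
    \P_x(\X^N_t \in \diff\X), \qquad
    Q_t(\diff\X) = \big(1-e^{-\abs{\X}}\big)\,\M_t(\diff\X).
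\]
Fix depths $0 = \tau_0 < \tau_1 < \dots < \tau_m$, and define classes of
functionals recursively:
\begin{itemize}
    \item $\mathcal C_0$ consists of the maps $\X \mapsto \nu(f)$, with $f \ge 0$
        bounded and measurable;
    \item $\mathcal A_j$ consists of the finite sums of non-empty finite products
        of elements of $\mathcal C_j$;
    \item $\mathcal C_{j+1} = \{\Sigma_{\tau_{j+1}} G : G \in \mathcal A_j\}$.
\end{itemize}
By induction, each class is a convex cone containing $\X \mapsto \abs{\X}$, and
each member $G$ satisfies $G(\X) \le K\abs{\X}$ whenever $\abs{\X} \le 1$. Hence
there is a constant $K_G$ such that
\begin{equation} \label{eq:domination}
    1 - e^{-G(\X)} \le K_G \big(1-e^{-\abs{\X}}\big) \qquad\text{for all } \X.
\end{equation}

\begin{lemma} \label{lem:induction}
    Let $0 \le j \le m$. For all $t>\tau_j$ and $x\in\Omega$, as $N\to\infty$:
    \begin{enumerate}
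        \item[\textup{(i)}] if $F \in \mathcal C_j$, then
            $N^\gamma \E_x[1-e^{-F(\X^N_t)}] \to h(x)\,\M_t[1-e^{-F}]$;
        \item[\textup{(ii)}] if $G \in \mathcal A_j$, then the image of
            $Q^N_{x,t}$ under $\X\mapsto(\abs{\X},G(\X))$ converges weakly to
            that of $Q_t$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    \emph{Point (i) for $j=0$.} If $F = \nu(f)$, the expectation equals
    $V_{tN}(1-e^{-f/N^\gamma})(x)$. Under $\M_t$ we have $F = \mean{f}\abs{\X}$.
    The claim follows from Lemma~\ref{lem:alldata} and \eqref{eq:limit}.

    \emph{Point (i) for $j$ implies point (ii) for $j$.} For
    $F \in \mathcal C_j$, including $F=0$, the identity
    \[
        \big(1-e^{-\abs{\X}}\big) e^{-F}
        = \big(1-e^{-F-\abs{\X}}\big) - \big(1-e^{-F}\big)
    \]
    shows that $Q^N_{x,t}[e^{-F}] \to Q_t[e^{-F}]$. As $\mathcal C_j$ is a convex
    cone, the joint Laplace transform of any finite family of its elements
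    converges. The continuity theorem and the continuous mapping theorem give (ii).

    \emph{Point (ii) for $j$ implies point (i) for $j+1$.} Let
    $\tau = \tau_{j+1}$ and $F = \Sigma_\tau G$ with $G \in \mathcal A_j$. Set
    \[
        f_N(y) = \E_y\big[1-e^{-G(\X^N_\tau)}\big], \qquad
        \theta = \M_\tau\big[1-e^{-G}\big].
    \]
    The ratio $(1-e^{-G})/(1-e^{-\abs{\X}})$ is bounded by
    \eqref{eq:domination}, and it is a continuous function of $(\abs{\X},G)$ on
    $\{\abs{\X}>0\}$. So (ii) at time $\tau$ gives $N^\gamma f_N \to \theta h$
    pointwise. By \eqref{eq:domination}, $N^\gamma f_N$ is dominated by
    $K_G N^\gamma V_{\tau N}(1-e^{-1/N^\gamma})$, which converges in $L^1$ by
    Lemma~\ref{lem:alldata}. Hence $f_N \leadsto \theta h$.

    Let $t>\tau$. Almost surely, the balls of radius $\tau$ in $\X^N_t$ are the
    non-empty families descended from the particles alive at time $(t-\tau)N$. By
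    the branching property, Lemma~\ref{lem:alldata} and \eqref{eq:limit},
    \[
        N^\gamma \E_x\big[1-e^{-F(\X^N_t)}\big]
        = N^\gamma V_{(t-\tau)N} f_N(x)
        \longrightarrow h(x)\, u_{t-\tau}(\theta)
        = h(x)\, \M_t\big[1-e^{-F}\big]. \qedhere
    \]
\end{proof}

\subsection{Step (C)}

We use the following result \cite[Theorem~5]{DGP}. Random mmm-spaces of mass one
converge in distribution to a given random mmm-space of mass one if, for every
$k$, the distances and marks of $k$ independently sampled points converge jointly
in distribution.

\begin{lemma} \label{lem:weak}
    For all $x\in\Omega$ and $t>0$, $Q^N_{x,t} \to Q_t$ weakly for the marked
    Gromov-weak topology.
\end{lemma}

\begin{proof}
    Fix Borel sets $E_1,\dots,E_k \subseteq \Omega$ and positive numbers
    $(D_{ab})_{1\le a<b\le k}$. Let
    \[
        \Psi(\X) = \nu^{\otimes k}\big( x_a \in E_a \text{ for all } a,\ \
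        d(v_a,v_b) \le D_{ab} \text{ for all } a<b \big).
    \]
    Our spaces have diameter at most $t$, so the constraints with $D_{ab} \ge t$
    can be dropped. Let $\tau_1<\dots<\tau_m<t$ be the remaining values of
    $D_{ab}$. We claim that $\Psi \in \mathcal A_m$.

    Let $\Gamma_j$ be the graph on $\{1,\dots,k\}$ whose edges are the pairs with
    $D_{ab} \le \tau_j$. For a connected component $I$ of $\Gamma_j$, define
    $\Psi_{j,I}$ like $\Psi$, but keep only the points indexed by $I$ and the
    distance constraints given by edges of $\Gamma_j$. Then
    $\Psi_{0,\{a\}} = \nu(\indic_{E_a}) \in \mathcal C_0$. Now let $j \ge 1$. By
    ultrametricity, the points $(v_a)_{a\in I}$ satisfy the constraints of
    $\Gamma_j$ if and only if they lie in one ball of radius $\tau_j$ and satisfy
    those of $\Gamma_{j-1}$. Therefore
    \[
        \Psi_{j,I} = \Sigma_{\tau_j}\Big( \prod_{I'} \Psi_{j-1,I'} \Big)
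        \in \mathcal C_j,
    \]
    where $I'$ runs over the components of $\Gamma_{j-1}$ contained in $I$. The
    claim follows because $\Psi = \prod_I \Psi_{m,I}$.

    Let $\varphi>0$ be bounded and continuous on $[0,\infty)$. Since
    $\Psi \le \abs{\X}^k$, Lemma~\ref{lem:induction}(ii) gives
    \[
        Q^N_{x,t}\big[\varphi(\abs{\X})\,\abs{\X}^{-k}\Psi\big]
        \longrightarrow Q_t\big[\varphi(\abs{\X})\,\abs{\X}^{-k}\Psi\big].
    \]
    Let $\hat\X$ be the space $\X$ rescaled to mass one, and consider the
    probability measure proportional to $\varphi(\abs{\X})\,Q^N_{x,t}$. Taking
    the $E_a$ to be orthants intersected with $\Omega$, we see that under this
    measure the joint distribution function of the distances and marks of a
    $k$-sample from $\hat\X$ converges on a dense set. The result quoted above
    now yields
    \[
        Q^N_{x,t}\big[\varphi(\abs{\X}) H(\hat\X)\big]
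        \longrightarrow Q_t\big[\varphi(\abs{\X}) H(\hat\X)\big]
    \]
    for every bounded continuous $H$. Such products determine weak convergence of
    the pair $(\abs{\X},\hat\X)$ \cite[Proposition~3.4.6]{EK}, and $\X$ is a
    continuous function of this pair.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
    Let $H$ be bounded and continuous, and let $\eta>0$ satisfy
    $\M_t(\abs{\X}=\eta)=0$. Applying Lemma~\ref{lem:weak} to
    $H\indic_{\{\abs{\X}>\eta\}}/(1-e^{-\abs{\X}})$ gives
    \begin{equation} \label{eq:vague}
        \frac{N^\gamma}{h(x)}\,\E_x\big[H(\X^N_t);\ \abs{\X^N_t}>\eta\big]
        \longrightarrow \M_t\big[H;\ \abs{\X}>\eta\big].
    \end{equation}
    For $H=1$, the limit increases to $\bar u_t$ as $\eta\downarrow0$, by
    Lemma~\ref{lem:limit}. So point~(1) holds if $\eta_N \to 0$ slowly enough.

    Now take any sequence $0\le\eta_N\to0$ that satisfies point~(1). Replacing
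    $\eta$ by $\eta_N$ changes the left-hand side of \eqref{eq:vague} by at most
    \[
        \sup\abs{H}\ \frac{N^\gamma}{h(x)}\,
        \P_x\big(\eta_N<\abs{\X^N_t}\le\eta\big)
        \longrightarrow \sup\abs{H}\ \M_t(\abs{\X}\le\eta).
    \]
    Letting $\eta\downarrow0$ proves point~(2).
\end{proof}

\section{Proof of Theorem~\ref{thm:moments}}

We check \eqref{eq:criterion} for $g_N = 1-e^{-\theta f/N^\gamma}$, which
satisfies $g_N \leadsto \theta f$. Fix $x$ and $t$, and set
\[
    Y_N = N^{-\gamma}\sum_{v\in\Nc_{tN}} f(X_v(tN)), \qquad
    L_N(\theta) = \frac{N^\gamma}{h(x)}\,\E_x\big[1-e^{-\theta Y_N}\big]
    = \frac{N^\gamma V_{tN} g_N(x)}{h(x)}.
\]
Define $Y^A_N$ and $L^A_N$ in the same way from $\Nc^A_{tN}$. Put
$K_f = \sup f/h$, so that $P_s f \le K_f h$ for all $s$. Then
$L_N(\theta) \le K_f\theta$. By dominated convergence, it is enough to show that
$L_N(\theta) \to u_t(\theta)$, for a constant $C>0$ that does not depend on $x$,
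$t$ or $\theta$.

\medskip\noindent
\emph{Step 1. The limit with a cutoff.}
For numbers $p_v\in[0,1]$, Bonferroni's inequalities place $1-\prod_v(1-p_v)$
between any two consecutive partial sums of
$\sum_{k\ge1}(-1)^{k-1}\sum_{\#I=k}\prod_{v\in I}p_v$. Take $p_v = g_N(X_v(tN))$,
and note that $g_N = (1+o(1))\,\theta f/N^\gamma$ uniformly. By
\eqref{eq:moments}, every limit point of $L^A_N(\theta)$ lies between any two
consecutive partial sums of \eqref{eq:taylor}. Hence
\begin{equation} \label{eq:cutoff}
    \lim_{N\to\infty} L^A_N(\theta) = u^A_t(\theta)
\end{equation}
for small $\theta>0$. The functions $L^A_N$ are holomorphic on
$\{\operatorname{Re}\theta>0\}$ and bounded there by $K_f\abs{\theta}$. Vitali's
theorem and the analyticity of $u^A_t$ extend \eqref{eq:cutoff} to all $\theta>0$.

\medskip\noindent
\emph{Step 2. Removing the cutoff.}
If $Y_N \ne Y^A_N$, the non-negative martingale $\sum_{v\in\Nc_s} h(X_v(s))$
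reaches the level $AN^\gamma$. By Doob's inequality, this has probability at most
$h(x)/(AN^\gamma)$. Thus $L^A_N \le L_N \le L^A_N + 1/A$ on $(0,\infty)$. It
follows that the two limits
\[
    w_t(\theta) \coloneqq \lim_{N\to\infty} L_N(\theta)
    = \lim_{A\to\infty} u^A_t(\theta)
\]
exist and agree, and that $w_t \ge u^A_t$ for every $A$. In particular, $w$ does
not depend on $x$.

\medskip\noindent
\emph{Step 3. Identifying the limit.}
By \eqref{eq:moments} with $k=1$, we have $e^{-a_A t} \le K_f$ for all $t$. So
$a_A \ge 0$, and $\psi_A$ is convex and non-decreasing with $\psi_A(0)=0$. Let
$\theta_0 = w_1(1)/2$, which is positive because $w_1(1) \ge u^1_1(1)>0$. For
large $A$,
\[
    A^{-\alpha} J(A\theta_0) \le \psi_A(\theta_0) \le \psi_A(u^A_1(1))
    \le \int_0^1 \psi_A(u^A_s(1))\,\diff s = 1-u^A_1(1) \le 1.
\]
Thus $J(y) = O(y^\alpha)$ as $y\to\infty$. For large $A$, the convex functions
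$\psi_A$ are therefore uniformly bounded and uniformly Lipschitz on each compact
subset of $[0,\infty)$.

Let $\psi$ be a locally uniform limit of $\psi_A$ along a subsequence. Then
$w_t(\theta) = \theta - \int_0^t \psi(w_s(\theta))\,\diff s$, so
$\psi(\theta) = -\partial_t w_t(\theta)|_{t=0}$ does not depend on the
subsequence. Hence $\psi_A \to \psi$ as $A\to\infty$, and
\[
    \psi(\theta) = \theta^\alpha \lim_{A\to\infty} (A\theta)^{-\alpha} J(A\theta)
    = C\theta^\alpha, \qquad C \coloneqq \psi(1).
\]
This shows that $w_t = u_t$, provided $C>0$. To see that $C>0$, use
$Y_N \ge Y^A_N$ to get
\[
    2L_N(\theta) - L_N(2\theta)
    = \frac{N^\gamma}{h(x)}\,\E_x\big[(1-e^{-\theta Y_N})^2\big]
    \ge 2L^A_N(\theta) - L^A_N(2\theta).
\]
In the limit, $2w_t(\theta) - w_t(2\theta) \ge 2M^A_2(t)\theta^2 + O(\theta^3)$.
If $\psi_A$ is not linear, then $\psi_A''(0)>0$ and so $M^A_2(t)>0$. Thus $w_t$ is
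not the identity, and $C>0$. Proposition~\ref{prop:criterion} ends the proof. \qed

\section{Proof of Theorem~\ref{thm:BBM}}

This section does not use Theorem~\ref{thm:moments}. We assume \eqref{eq:Hsp} and
define $C$ by \eqref{eq:C}. Put $\rho = \mu-\beta$. Since $\mu^2-\beta^2=1$, we
have
\[
    \alpha\rho^2 = 1, \qquad 2\mu = (1+\alpha)\rho, \qquad
    h'/h = \rho \ \text{ on } [1,\infty).
\]
Under $\mathbf P_x$, let $\xi$ be a Brownian motion with drift $-\mu$ started at
$x$, and let $T_y$ be its hitting time of $y$.

\subsection{Step 1: an approximate stationary solution}

Define $\Phi$ on $(0,\infty)$ by $\Phi(e^{\rho x}) = \omega(x)$. Then
$\Phi(z)\sim z$ as $z\to0$, and \eqref{eq:wave} becomes
\begin{equation} \label{eq:Phi}
    z^2\Phi''(z) = -\alpha\Delta(z), \qquad\text{where}\quad
    \Delta(z) \coloneqq \Phi(z) - z\Phi'(z) - \Phi(z)^2.
\end{equation}
Set
\[
    \kappa = \alpha\int_0^\infty \Phi(z)^2 z^{-1-\alpha}\,\diff z,
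    \qquad\text{so that}\qquad
    C = \tfrac12\,\kappa\rho\,\tilde h(1)\,h(1)^\alpha.
\]
The integral is finite precisely because $\alpha<2$.

\begin{lemma} \label{lem:wave}
    We have $\Phi(z) \le 1\wedge z$, $0\le\Phi'\le1$ and $\Phi'(0+)=1$. The
    function $z^{-\alpha}\Delta(z)$ is bounded and tends to $\kappa$ as $z\to0$.
\end{lemma}

\begin{proof}
    Let $\chi = z^{-\alpha}(\Phi - z\Phi')$. By \eqref{eq:Phi},
    \[
        \chi' = -\alpha z^{-1-\alpha}\Phi^2, \qquad
        (\Phi/z)' = -z^{\alpha-2}\chi.
    \]
    The first identity shows that $\chi$ has a finite limit at infinity. By the
    second, this limit is $0$, because $\Phi/z$ is bounded and $z^{\alpha-2}$ is
    not integrable at infinity. So $\chi$ decreases from $\kappa$ to $0$, and
    $\Phi/z$ decreases from $1$. The claims now follow from
    $0\le\Phi' = \Phi/z - z^{\alpha-1}\chi$ and
    $z^{-\alpha}\Delta = \chi - z^{-\alpha}\Phi^2$.
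\end{proof}

For $\eps>0$, let $\phi_\eps = \Phi(\eps h)$.

\begin{lemma} \label{lem:residual}
    There is $g \in L^1$ with $\mean{g} = C$ such that
    \[
        (\Lc+r)\phi_\eps - r\phi_\eps^2 = -\eps^\alpha g_\eps,
    \]
    where $\abs{g_\eps} \le K\abs{g}$ for all $\eps$, and $g_\eps \to g$ pointwise
    as $\eps\to0$.
\end{lemma}

\begin{proof}
    Write $z=\eps h$. Since $\Lc h = -rh$, the chain rule gives
    $\Lc\phi_\eps = -rz\Phi'(z) + \frac12 (h'/h)^2 z^2\Phi''(z)$. By
    \eqref{eq:Phi},
    \[
        (\Lc+r)\phi_\eps - r\phi_\eps^2
        = -\Big(\frac\alpha2\Big(\frac{h'}{h}\Big)^2 - r\Big)\Delta(\eps h).
    \]
    Lemma~\ref{lem:wave} gives the bound and the pointwise convergence, with
    \[
        g = \kappa\Big(\frac\alpha2\Big(\frac{h'}{h}\Big)^2 - r\Big) h^\alpha.
    \]
    This function vanishes on $[1,\infty)$ and is $O(x^{\alpha-2})$ near $0$, so it
    belongs to $L^1$. From $\tilde h \propto e^{-2\mu x}h$ and
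    $h''-2\mu h' = -2rh$, we get
    $\tilde h g = \frac\kappa2(\tilde h\, h^{\alpha-1} h')'$. Integrating over
    $(0,1)$ gives $\mean{g} = \frac12\kappa\rho\,\tilde h(1) h(1)^\alpha = C$.
\end{proof}

\subsection{Step 2: following the solution for all times}

\begin{proposition} \label{prop:flow}
    As $\eps\to0$,
    \[
        \sup_{t\ge0}\ \norm[\big]{V_t(1\wedge\eps h) - u_t(\eps)\,h} = o(\eps).
    \]
\end{proposition}

\begin{proof}
    By dominated convergence, $\phi_\eps$ and $1\wedge\eps h$ are both within
    $o(\eps)$ of $\eps h$ in $L^1$. Also, $u_t(\eps)\le\eps$. In view of
    \eqref{eq:contraction}, it suffices to prove that
    \[
        \mathcal E_t(\eps) \coloneqq \norm{V_t\phi_\eps - \phi_{u_t(\eps)}}
    \]
    is $o(\eps)$ uniformly in $t$.

    \emph{Fixed times.} By \eqref{eq:FKPP} and Lemma~\ref{lem:residual}, the
    difference $D_t = \phi_\eps - V_t\phi_\eps$ solves the linear equation
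    \[
        \partial_t D_t = \Lc D_t + r\,(1-\phi_\eps - V_t\phi_\eps)\,D_t
        + \eps^\alpha g_\eps, \qquad D_0 = 0.
    \]
    Both $\phi_\eps$ and $V_t\phi_\eps$ lie between $0$ and $1\wedge\eps h$, so $D$
    is bounded and vanishes at $x=0$. The Feynman--Kac formula gives, for a.e.\ $x$,
    \[
        \eps^{-\alpha} D_t(x) = \mathbf E_x \int_0^{t\wedge T_0} g_\eps(\xi_s)
        \exp\Big( \int_0^s \big[r\,(1-\phi_\eps - V_{t-s'}\phi_\eps)\big](\xi_{s'})
        \,\diff s' \Big)\,\diff s.
    \]
    The integrand is bounded by $K\abs{g(\xi_s)}\exp(\int_0^s r(\xi_{s'})\,\diff s')$.
    By the many-to-one formula, the integral of this bound against
    $\indic_{\{s<t\wedge T_0\}}\,\diff s\,\diff\mathbf P_x\,\tilde h(x)\,\diff x$ is
    $K\int_0^t\mean{P_s\abs{g}}\,\diff s = Kt\norm{g}$. (The same bound justifies
    the formula: stop $\xi$ when it leaves $(1/n,n)$, and let $n\to\infty$.) By
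    dominated convergence,
    \[
        \norm{D_t} \le Kt\eps^\alpha, \qquad
        \eps^{-\alpha} D_t \xrightarrow[\eps\to0]{} \int_0^t P_s g\,\diff s
        \quad\text{in } L^1.
    \]
    Next, $\eps-u_t(\eps)$ is at most $Ct\eps^\alpha$, and it is equivalent to
    $Ct\eps^\alpha$ as $\eps\to0$. Since $0\le\Phi'\le1$ and $\Phi'(0+)=1$, dominated
    convergence also gives
    \[
        \norm{\phi_\eps - \phi_{u_t(\eps)}} \le Ct\eps^\alpha, \qquad
        \eps^{-\alpha}\big(\phi_\eps - \phi_{u_t(\eps)}\big)
        \xrightarrow[\eps\to0]{} Ct\,h \quad\text{in } L^1.
    \]
    Subtracting, we obtain for every $t>0$
    \begin{equation} \label{eq:onestep}
        \mathcal E_t(\eps) \le Kt\eps^\alpha, \qquad
        \lim_{\eps\to0} \frac{\mathcal E_t(\eps)}{\eps-u_t(\eps)}
        = \norm[\Big]{\frac{1}{Ct}\int_0^t P_s g\,\diff s - h}.
    \end{equation}

    \emph{All times.} Since $\mean{g}=C$, the last norm tends to $0$ as
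    $t\to\infty$, by \eqref{eq:ergodic}. Given $\delta>0$, we can therefore fix $T$
    and then $\eps_*$ such that
    \[
        \mathcal E_T(\eps) \le \delta\,\big(\eps-u_T(\eps)\big)
        \qquad\text{for all } \eps\le\eps_*.
    \]
    Let $\eps\le\eps_*$ and $\eps_i = u_{iT}(\eps)$. Write $t = nT+s$ with
    $0\le s<T$. The semigroup properties of $V$ and $u$, together with the
    contraction \eqref{eq:contraction}, give
    \[
        \mathcal E_t(\eps)
        \le \sum_{i=0}^{n-1} \mathcal E_T(\eps_i) + \mathcal E_s(\eps_n)
        \le \delta\sum_{i=0}^{n-1}(\eps_i-\eps_{i+1}) + KT\eps^\alpha
        \le \delta\eps + KT\eps^\alpha.
    \]
    As $\alpha>1$ and $\delta$ is arbitrary, the result follows.
\end{proof}

Take $\eps = \theta N^{-\gamma}$ and note that
$u_{tN}(\theta N^{-\gamma}) = N^{-\gamma}u_t(\theta)$. We obtain
\begin{equation} \label{eq:BBMcriterion}
    1\wedge\theta N^{-\gamma}h \leadsto \theta h, \qquad
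    V_{tN}\big(1\wedge\theta N^{-\gamma}h\big) \leadsto u_t(\theta)\,h,
\end{equation}
which is the hypothesis of Proposition~\ref{prop:criterion}. This already proves
the convergence obtained in \cite{FST} for the BBM. The next step serves only to
replace $\eta_N$ by $0$.

\subsection{Step 3: the survival probability}

Let $S_t(x) = \P_x(Z_t>0) = V_t1(x)$ and $\sigma(t) = \mean{S_t}$. Both are
non-increasing in $t$.

\begin{lemma} \label{lem:shape}
    For all $t,x>0$, we have
    $S_{2t+1}(x) \le K\sigma(t)h(x) + e^{\mu x-\beta^2t/2}$.
\end{lemma}

\begin{proof}
    First let $x\le1$. Since $r$ is bounded, the reflection principle shows that
    the kernel of $P_1$ is at most
    \[
        K e^{-\mu y} e^{-(x-y)^2/2}\big(1-e^{-2xy}\big) \le K h(x)\tilde h(y).
    \]
    Hence $S_{2t+1}(x) \le S_{t+1}(x) \le P_1S_t(x) \le K\sigma(t)h(x)$.

    Now let $x>1$. A lineage alive at time $2t+1$ either stays above $1$ until time
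    $t$, or hits $1$ by time $t$ and then survives for at least $t+1$ more units of
    time. The branching rate above $1$ equals $1/2$. A union bound and the
    many-to-one formula give
    \[
        S_{2t+1}(x) \le e^{t/2}\,\mathbf P_x(T_1>t)
        + \mathbf E_x\big[e^{T_1/2}\big]\,S_{t+1}(1).
    \]
    The first term is at most
    $e^{t/2}\,\mathbf E_x[e^{\mu\xi_t}] = e^{\mu x-\beta^2t/2}$. In the second,
    $\mathbf E_x[e^{T_1/2}] = e^{\rho(x-1)} = h(x)/h(1)$, and
    $S_{t+1}(1)\le K\sigma(t)h(1)$ by the first case.
\end{proof}

\begin{proposition} \label{prop:kolmogorov}
    For all $t,x>0$, we have $N^\gamma S_{tN}(x) \to \bar u_t\, h(x)$ as
    $N\to\infty$.
\end{proposition}

\begin{proof}
    Integrate \eqref{eq:FKPP} against $\tilde h$. Since $r\ge\frac12$, Jensen's
    inequality gives $\sigma(t) \le 1-\frac12\int_0^t\sigma(s)^2\,\diff s$. So
    $\sigma(t)\to0$.

    Apply Lemma~\ref{lem:shape} and set $\eps = K\sigma(t)$. As $S_{2t+1}\le1$ and
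    $x\mapsto e^{\mu x}$ is in $L^1$, we have
    $\norm{(S_{2t+1}-1\wedge\eps h)^+} \le Ke^{-\beta^2t/2}$. The monotonicity of
    $V_s$, the contraction \eqref{eq:contraction} and Proposition~\ref{prop:flow}
    now give
    \[
        \sigma(2t+1+s) \le \mean{V_s(1\wedge\eps h)} + Ke^{-\beta^2t/2}
        \le \bar u_s + o(\sigma(t)) + Ke^{-\beta^2t/2}
    \]
    as $t\to\infty$, uniformly in $s>0$. Fix $M>3$ and take $s=(M-3)t$, so that
    $2t+1+s\le Mt$ for $t\ge1$. The ratio $\ell(t) = \sigma(t)/\bar u_t$ then
    satisfies
    \[
        \ell(Mt) \le \Big(\frac{M}{M-3}\Big)^\gamma + o(1)\big(1+\ell(t)\big).
    \]
    In particular, $\ell(Mt) \le K+\ell(t)/2$ for large $t$. Since $\ell$ is locally
    bounded, it is bounded. The same inequality then gives
    $\limsup\ell \le (M/(M-3))^\gamma$. Letting $M\to\infty$, we get
    $\limsup_{t\to\infty}\ell(t)\le1$.

    Now fix $t>0$. We have just shown that
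    $\limsup_N N^\gamma\mean{S_{tN-1}} \le \bar u_t$. On the other hand,
    $S_{tN-1} \ge V_{tN}(1\wedge\theta N^{-\gamma}h)$ for every $\theta>0$. By
    \eqref{eq:BBMcriterion},
    \[
        \limsup_{N\to\infty}\ \norm{N^\gamma S_{tN-1} - u_t(\theta)h}
        \le \bar u_t - u_t(\theta).
    \]
    Letting $\theta\to\infty$ shows that $S_{tN-1}\leadsto\bar u_t h$. Since
    $S_{tN} = V_1S_{tN-1}$, Lemma~\ref{lem:linear} gives the result.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:BBM}]
    By \eqref{eq:BBMcriterion}, Proposition~\ref{prop:criterion} applies with the
    constant \eqref{eq:C}. Proposition~\ref{prop:kolmogorov} is point~(1) of
    Definition~\ref{def:stable} with $\eta_N=0$. By the last part of
    Proposition~\ref{prop:criterion}, point~(2) then holds with $\eta_N=0$ as well.
\end{proof}

\begin{rem}
    For $\alpha=3/2$, the wave is the explicit one of Ablowitz and Zeppetella
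    \cite{AZ}, namely $\Phi(z) = z/(1+\sqrt z)^2$. In this case $\kappa=1$ and
    $C = \tilde h(1)\,h(1)^{3/2}/\sqrt6$.
\end{rem}

\end{document}
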